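\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}
\title{Blow-up or convergence in infinite lattices of nonlinear oscillators: The damped Discrete Klein-Gordon equation\footnote{AMS Subject Classification: 37L60, 37L15, 34C11, 39A12}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all finite energy solutions of the linearly damped Discrete Klein-Gordon equation on $\Z^N$, with mass $m>0$ and the blow-up nonlinearity $|\phi|^{2\sigma}\phi$. Each solution either blows up in finite time or converges in $\ell^2$ to a single equilibrium. For an open dense set of data, it either blows up or decays exponentially. For $N=1$ this holds for all $m>0$ and $\sigma>0$. In higher dimensions it holds for integers $\sigma\geq N/(3m)$, and for real $\sigma$ under a stronger explicit condition. Thus the slowly separating multi-solitons of the continuous equation have no counterpart on these lattices. The main step is to prove, by maximum principles for complex solutions of the stationary problem, that there are only countably many equilibria.
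\end{abstract}

\section{Introduction}
Particles resting in the wells of a substrate potential, and joined to their neighbours by linear springs, form one of the basic models of lattice dynamics. In the presence of friction, their displacements obey the Discrete Klein-Gordon equation (DKG)
\begin{eqnarray}
\label{lat1}
&&\ddot\phi_n+\nu\dot\phi_n-(\Delta_d\phi)_n+m\phi_n=f(\phi_n),\qquad n\in\Z^N,\ t>0,\\
\label{lat2}
&&\phi(0)=\phi^0\in\ell^2,\qquad\dot\phi(0)=\phi^1\in\ell^2 .
\end{eqnarray}
Here $(\Delta_d\phi)_n=\sum_{|k-n|=1}(\phi_k-\phi_n)$, $m>0$ and $\nu\geq0$. We take the power nonlinearity of blow-up sign,
$$\mathrm{(P)}\qquad f(s)=|s|^{2\sigma}s,\qquad\sigma>0,\qquad p:=2\sigma+1 .$$

Karachalios \cite{K} gave sufficient conditions for global existence and for global nonexistence in this problem. For $\nu=0$ he treated small data and data of non-positive energy. For $\nu>0$ he obtained global existence and decay of the energy for small data, when $\sigma\geq2/N$. (That theorem is written for $m=0$, with a note that it extends to $m>0$.) The question left open is what happens to a solution with arbitrary data. Two lines of later work bear on it.

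\medskip\noindent
(i) {\em Results for lattices.} Small solutions of conservative lattices were studied by dispersive estimates in \cite{SK}, and escape from the potential well in \cite{Ach}. Teschl and Zand \cite{TZ} recently gave blow-up criteria for conservative chains which allow positive energy. These are again results for particular classes of data. Convergence of all solutions to a single equilibrium was proved in \cite{FKKKV} for a damped {\em finite} $\phi^4$ chain, by the \L ojasiewicz inequality. That method needs compact orbits and an analytic nonlinearity. For infinite dissipative lattices, the theory of \cite{Sl} works in the topology of convergence at each site, which does not detect a localized structure moving off to infinity.

\medskip\noindent
(ii) {\em Results for the continuous equation.} Bounded solutions of the damped Klein-Gordon equation in $\mathbb{R}^N$ split into translated equilibria along sequences of times \cite{Fe}. Global radial solutions converge to one equilibrium \cite{BRS}. Without symmetry this is false. C\^ote, Martel and Yuan \cite{CMY} classified the global solutions for $N=1$, $p>2$, and their list contains sums of any number of solitons of alternating signs, with mutual distances growing like $\log t$.

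\medskip
We show that on the infinite lattice there is a single limit, with no assumption on the size, sign or symmetry of the data. Suppose that $\nu>0$ and that one of the following conditions holds:
\begin{itemize}
\item[(C1)] $N=1$, with $m>0$ and $\sigma>0$ arbitrary;
\item[(C2)] $\sigma$ is an integer and $3\sigma m\geq N$;
\item[(C3)] $\displaystyle\Big(\frac{m}{p(m+4N)}\Big)^{1/(2\sigma)}\Big(m+2N-\frac{m+4N}{p}\Big)>2N$.
\end{itemize}
Our main result, Theorem \ref{main}, states that {\em every solution either blows up in finite time or converges in $\ell^2$ to an equilibrium}, and that nonzero limits occur only for a closed nowhere dense set of data. Condition (C2) includes the cubic lattice of unit mass for $N\leq3$. Condition (C3) holds in any dimension if $m$ is large for the given $\sigma$, or $\sigma$ is large for the given $m$.

Section 2 fixes the functional setting. Section 3 gives a necessary and sufficient condition for blow-up and a bound for all global solutions, both for conservative and for damped lattices. The arguments there are the classical ones of Levine \cite{Le} and Cazenave \cite{Ca}. In Section 4 we reduce the main theorem to the statement that the set of equilibria is countable. For compact orbits such a reduction is familiar, see for example \cite{Pe}. Here countability also has to supply the compactness.

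Section 5 proves countability. It implies that no localized state can slide along the lattice through a family of equilibria. This depends on the precise model. Other discretizations do have sliding families \cite{Dm}, and for the standard cubic one the Peierls-Nabarro barrier is exponentially small near the continuum limit \cite{JW}. The idea of passing to complex solutions comes from Ushiki's theorem \cite{Us}, that entire diffeomorphisms of the plane have no saddle connections. In view of that theorem and of the theory of complex H\'enon maps \cite{BLS}, countability for $N=1$ and integer $\sigma$ is essentially known. Under (C3) it follows from the usual anti-continuum argument, cf.\ \cite{MA}. The new cases are (C1) with non-integer $\sigma$, where $f$ has no entire extension, and (C2) with $N\geq2$, where there is no planar map. The parameters which remain uncovered are listed in Remark \ref{last}.

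\section{Preliminaries}
\subsection{Sequence spaces and the linear operator}
We write $\|\cdot\|_q$ for the norm of $\ell^q=\ell^q(\Z^N)$ and $(\cdot,\cdot)$ for the scalar product of $\ell^2$. Recall that $\|u\|_q$ is nonincreasing in $q$. Sequences are real except in Section 5, and products and powers of sequences are taken site by site. Put
$$a=2N+m,\qquad(Au)_n=\sum_{|k-n|=1}u_k,\qquad L=-\Delta_d+m=a-A .$$
Since $\|Au\|_q\leq2N\|u\|_q$, the operator $L$ is bounded and invertible on every $\ell^q$, $1\leq q\leq\infty$, and $(Lu,u)\geq m\|u\|_2^2$. The set of equilibria is
$$\cE=\{\Phi\in\ell^2:\ L\Phi=f(\Phi)\}.$$

\subsection{Local solutions and the energy}
The map $f:\ell^2\to\ell^2$ is $C^1$, and Lipschitz on bounded sets. Hence (\ref{lat1})-(\ref{lat2}) is an ordinary differential equation in $X=\ell^2\times\ell^2$. It generates a local $C^1$ flow $S(t)$, and each $S(t)$ is a diffeomorphism between open subsets of $X$. Let $[0,T^*)$ be the maximal forward interval of existence. If $T^*<\infty$ we say that the solution {\em blows up}. In that case $\|\phi(t)\|_2$ is unbounded, since otherwise the equation would bound $\dot\phi$ as well. The energy
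$$\cH(t)=\frac12\|\dot\phi\|_2^2+\frac12(L\phi,\phi)-\frac1{2\sigma+2}\|\phi\|_{2\sigma+2}^{2\sigma+2}$$
satisfies
\begin{equation}\label{diss}
\cH(t)=\cH(0)-\nu\int_0^t\|\dot\phi(s)\|_2^2\,ds .
\end{equation}

\section{Global existence for the conservative and the damped DKG equation}
In this section $N\geq1$, $m>0$, $\sigma>0$ and $\nu\geq0$ are arbitrary. We set
$$\mu(t)=\|\phi(t)\|_2^2,\qquad R=\frac{2(\sigma+1)}{\sigma m}\cH(0).$$
For conservative chains with integer powers, the sufficiency of condition (\ref{crit}) below corresponds to \cite[Theorem 3.4]{TZ}.

\begin{theorem}\label{blow}
A solution of (\ref{lat1})-(\ref{lat2}) blows up if and only if, at some time $t_0\in[0,T^*)$,
\begin{equation}\label{crit}
\mu'(t_0)>0\quad\mbox{and}\quad\sigma m\,\mu(t_0)>2(\sigma+1)\cH(t_0).
\end{equation}
Every global solution is bounded in $X$ and satisfies $\mu(t)\leq\max\{\mu(0),R\}$. Every nonzero solution with $\cH(0)\leq0$ blows up.
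\end{theorem}
{\bf Proof:} Let $D(t)=\|\dot\phi(t)\|_2^2+\nu\int_0^t\|\dot\phi\|_2^2\,ds$. By (\ref{lat1}) and (\ref{diss}),
\begin{eqnarray}
\mu''+\nu\mu'&=&2\|\dot\phi\|_2^2-2(L\phi,\phi)+2\|\phi\|_{2\sigma+2}^{2\sigma+2}\nonumber\\
&=&(2\sigma+4)\|\dot\phi\|_2^2+2\sigma(L\phi,\phi)-4(\sigma+1)\cH(t)\nonumber\\
\label{vir}
&\geq&(2\sigma+4)D+2\sigma m\mu-4(\sigma+1)\cH(0).
\end{eqnarray}
We claim that a solution cannot be global if, for some $c>0$,
\begin{equation}\label{conc}
\mu''+\nu\mu'\geq(2\sigma+4)D+c\quad\mbox{on }[0,T^*).
\end{equation}
Suppose that it is global, and put $P=\mu+\nu\int_0^t\mu\,ds$. Then $P''\geq c$, so $P'\to\infty$. By the Cauchy-Schwarz inequality,
$$(P'-\nu\mu(0))^2=4\Big((\phi,\dot\phi)+\nu\int_0^t(\phi,\dot\phi)\,ds\Big)^2\leq4PD .$$
Hence $PP''\geq(1+\frac\sigma2)(P'-\nu\mu(0))^2\geq(1+\frac\sigma4)P'^2$ for large $t$. So $P^{-\sigma/4}$ is positive, concave and strictly decreasing on a half-line, which is impossible.

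Assume (\ref{crit}), and shift time so that $t_0=0$. Then $\mu(0)>R$ and $\mu'(0)>0$. By (\ref{vir}), $e^{\nu t}\mu'$ increases as long as $\mu>R$. So $\mu$ is increasing, and (\ref{conc}) holds with $c=2\sigma m(\mu(0)-R)$.

Conversely, suppose that $\mu$ exceeds $\max\{\mu(0),R\}$ at some time, as it does when $T^*<\infty$. Then $\mu(t_0)>R$ and $\mu'(t_0)>0$ for some $t_0$, and (\ref{crit}) follows from $\cH(t_0)\leq\cH(0)$. This proves the criterion and the bound on $\mu$. The bound on $\dot\phi$ follows from $\|\dot\phi\|_2^2\leq2\cH(0)+\mu^{\sigma+1}$.

Finally, let $\cH(0)\leq0$ for a nonzero solution. Then $\cH(t)\leq0$. So $\phi(t)\neq0$, because $\phi(t)=0$ would force $\dot\phi(t)=0$. Also $m\mu\leq\mu^{\sigma+1}/(\sigma+1)$. Thus $\mu$ is bounded away from zero, and (\ref{vir}) gives (\ref{conc}).\ \ $\diamond$

\medskip
The last assertion does not depend on the sign of $(\phi^0,\phi^1)$. It corrects \cite[Theorem 3.1(i)]{K}, where global existence is asserted when this sign is negative.

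\section{The linearly damped DKG equation}
\begin{theorem}\label{main}
Consider (\ref{lat1})-(\ref{lat2})-$\mathrm{(P)}$ with $\nu>0$ and $m>0$. Assume (C1), (C2) or (C3).

(i) For every $(\phi^0,\phi^1)\in X$, either the solution blows up in finite time, or it is global and there is $\Phi\in\cE$ such that
$$\lim_{t\to\infty}\big(\|\phi(t)-\Phi\|_2+\|\dot\phi(t)\|_2\big)=0 .$$

(ii) Let $\mathcal{B}$ be the set of data whose solution blows up, and $\mathcal{D}$ the set of data whose solution tends to zero. Both sets are open and nonempty, and $\mathcal{B}\cup\mathcal{D}$ is dense in $X$. Solutions with data in $\mathcal{D}$ decay exponentially in $X$.
\end{theorem}
{\bf Proof:} The conditions (C1)-(C3) are used only through Theorem \ref{count} below, which says that $\cE$ is countable.

(i) Let $\phi$ be global. By Theorem \ref{blow} it is bounded in $X$, so (\ref{diss}) gives $\int_0^\infty\|\dot\phi\|_2^2\,dt<\infty$. By the equation, $\ddot\phi$ is bounded and Lipschitz as a function of $t$ with values in $\ell^2$. Hence $\dot\phi\to0$. The inequality $\|\ddot\phi(t)\|_2\leq h^{-1}\|\dot\phi(t+h)-\dot\phi(t)\|_2+Ch$, valid for all $h>0$, then gives $\ddot\phi\to0$. Therefore
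\begin{equation}\label{res}
\|L\phi(t)-f(\phi(t))\|_2\to0 .
\end{equation}

The set of values $V=\{\Phi_n:\Phi\in\cE,\ n\in\Z^N\}$ is countable. We claim that for each real $c\notin V$ there is a time $T_c$ such that
\begin{equation}\label{barrier}
\phi_n(t)\neq c\quad\mbox{for all }n\in\Z^N\mbox{ and all }t\geq T_c .
\end{equation}
Otherwise $\phi_{n_j}(t_j)=c$ for some sites $n_j$ and times $t_j\to\infty$. The translates $\phi_{\cdot+n_j}(t_j)$ are bounded in $\ell^2$, so a subsequence converges at each site to some $\Psi\in\ell^2$. By (\ref{res}), $\Psi\in\cE$. But $\Psi_0=c$, a contradiction.

Given $\varepsilon>0$, choose $c_0<c_1<\dots<c_k$ outside $V$, with gaps less than $\varepsilon$, such that $(c_0,c_k)$ contains all the numbers $\phi_n(t)$. By (\ref{barrier}) and continuity, each $\phi_n(t)$ stays in a single interval $(c_{i-1},c_i)$ for $t\geq\max_iT_{c_i}$. This time does not depend on $n$. So $\phi(t)$ converges in $\ell^\infty$ to a limit $\Phi$, and $\Phi\in\cE$ as before. Since $\phi(t)$ is bounded in $\ell^2$, it also converges in $\ell^{2p}$. By H\"older's inequality,
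$$\|f(\phi)-f(\Phi)\|_2\leq p\,(\|\phi\|_{2p}+\|\Phi\|_{2p})^{p-1}\|\phi-\Phi\|_{2p}\to0 .$$
Now (\ref{res}) gives $\phi(t)\to L^{-1}f(\Phi)=\Phi$ in $\ell^2$.

(ii) The set $\mathcal{B}$ is open by (\ref{crit}), and it contains all data of negative energy. At an equilibrium $(\Phi,0)$, the derivative of $S(1)$ is $e^B$, where
$$B=\begin{pmatrix}0&1\\-L_\Phi&-\nu\end{pmatrix},\qquad L_\Phi=L-p|\Phi|^{2\sigma}.$$
The spectrum of $B$ consists of the roots of $\xi^2+\nu\xi+\tau=0$, with $\tau$ in the spectrum of $L_\Phi$. For $\Phi=0$ it is a compact subset of $\{\mathrm{Re}\,\xi<0\}$. So zero is exponentially stable, which proves the assertions on $\mathcal{D}$.

Let $\Phi\neq0$. Then $L_\Phi$ is a compact self-adjoint perturbation of $L\geq m$, and $(L_\Phi\Phi,\Phi)=-2\sigma\|\Phi\|_{p+1}^{p+1}<0$. So the spectrum of $B$ in $\{\mathrm{Re}\,\xi>0\}$ is finite and nonempty. Let $X=X_+\oplus X_-$ be the corresponding spectral splitting, with $X_+\neq\{0\}$. There are numbers $1<\rho_1<\rho_2$ and an equivalent norm $|x|=\max\{|x_+|,|x_-|\}$ such that
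$$|e^Bx_+|\geq\rho_2|x_+|,\qquad|e^Bx_-|\leq\rho_1|x_-| .$$
Fix a ball about $(\Phi,0)$ on which $S(1)-e^B$ has Lipschitz constant at most $(\rho_2-\rho_1)/2$. Let $\Sigma_\Phi$ be the set of points whose forward orbit under $S(1)$ stays in this ball.

Suppose that the difference $x$ of two points of $\Sigma_\Phi$ satisfies $|x_+|\geq|x_-|$. This inequality then persists under iteration, and $|x_+|$ is multiplied by at least $(\rho_1+\rho_2)/2>1$ at each step. Hence $x=0$. It follows that $\Sigma_\Phi$ is a Lipschitz graph over a subset of $X_-$, and so is nowhere dense. By (i), the complement of $\mathcal{B}\cup\mathcal{D}$ is covered by the countably many nowhere dense sets $S(k)^{-1}\Sigma_\Phi$, with $k\in\mathbb{N}$ and $\Phi\in\cE\setminus\{0\}$. Baire's theorem completes the proof.\ \ $\diamond$

\section{Equilibria of the DKG equation}
\begin{theorem}\label{count}
Under each of the conditions (C1), (C2), (C3), the set $\cE$ is countable.
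\end{theorem}
The three cases are proved in the three subsections below. In the first two, uncountably many equilibria would produce holomorphic families of complex solutions. We exclude these by a functional which is bounded above, and is harmonic or subharmonic along each family.

\subsection{The chain with an arbitrary exponent}
Let $N=1$, and define $\lambda>1$ by $\lambda+\lambda^{-1}=a$. Let $I$ be either $\Z$ or the half-line $\{n\leq0\}$. The half-line will serve for equilibria which vanish at some site. In general $f$ has no single-valued complex extension, so we keep only the modulus of the stationary equation. That is, we consider complex sequences $u\neq0$ on $\Z$ such that
\begin{equation}\label{mod}
|(Lu)_n|=|u_n|^p\ \ (n\in I),\qquad u_n=0\ \ (n\notin I),\qquad\lim_{|n|\to\infty}u_n=0 .
\end{equation}
At a site where $|u_n|$ is largest, $m|u_n|\leq|(Lu)_n|\leq(m+4)|u_n|$. Hence
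\begin{equation}\label{sup}
m\leq\|u\|_\infty^{p-1}\leq m+4 .
\end{equation}

\begin{lemma}\label{tails}
There are $C_0,\eta>0$, depending only on $m$ and $p$, with the following property. If $u\neq0$ satisfies (\ref{mod}), then $z=z(u)=\lim_{n\to-\infty}\lambda^{-n}u_n$ exists and is not zero. Moreover, for $n\in I$,
\begin{equation}\label{tail}
|u_n|\leq C_0|z|\lambda^n,\qquad\mbox{and}\qquad|u_n|\geq\tfrac12|z|\lambda^n\ \mbox{ if }\ |z|\lambda^n\leq\eta .
\end{equation}
\end{lemma}
{\bf Proof:} Fix $\lambda_1\in(\lambda^{1/p},\lambda)$. Since $u_n\to0$, there is $n_1\leq0$ such that $(\lambda_1+\lambda_1^{-1})|u_n|\leq|u_{n-1}|+|u_{n+1}|$ for $n\leq n_1$. Then $|u_n|-|u_{n_1}|\lambda_1^{n-n_1}$ has no positive maximum on $\{n\leq n_1\}$. So $u_n=O(\lambda_1^n)$ as $n\to-\infty$, and the series
$$s_n=\sum_{k<n}\frac{\lambda^{n-k}-\lambda^{k-n}}{\lambda-\lambda^{-1}}\,(Lu)_k$$
converges, with $s_n=O(\lambda_1^{pn})=o(\lambda^n)$. We have $L(u+s)=0$, and $u+s$ vanishes at $-\infty$. Thus $u_n+s_n=z\lambda^n$ for some $z$. The numbers $b_n=\lambda^{-n}u_n$ therefore tend to $z$, and
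\begin{equation}\label{bn}
|b_n-z|\leq C_1\lambda^{(p-1)n}\sup_{k<n}|b_k|^p\qquad(n\in I),
\end{equation}
where $C_1=C_1(m,p)$.

If $z=0$, then (\ref{bn}) forces $u_n=0$ for all sufficiently negative $n$. By (\ref{mod}), two consecutive zeros propagate to the right, so $u=0$. Hence $z\neq0$. Define $\eta$ by $2^pC_1\eta^{p-1}=\frac12$. Induction on $n$ in (\ref{bn}) gives $|b_n-z|\leq|z|/2$ as long as $|z|\lambda^n\leq\eta$. For the other $n$, the upper bound in (\ref{tail}) follows from (\ref{sup}).\ \ $\diamond$

\medskip
If $I=\Z$, the reflected statement holds for $z'=\lim_{n\to+\infty}\lambda^nu_n$. On the half-line we put $z'=1$. After enlarging $C_0$, we have $|u_n|\leq C_0|z'|\lambda^{-n}$ in both cases. Multiplying this by the upper bound in (\ref{tail}) and using (\ref{sup}), we get
\begin{equation}\label{zz}
|zz'|\geq C_0^{-2}\,m^{2/(p-1)} .
\end{equation}

Let $\cG$ be the set of solutions of (\ref{mod}) with $u_n\neq0$ for all $n\in I$. Fix weights $w_n>0$ with $\sum_{n\in I}w_n=1$ and $\sum_{n\in I}|n|w_n<\infty$. Define
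$$J(u)=\sum_{n\in I}w_n\log|u_n|-\log|zz'|,\qquad u\in\cG .$$
The series converges by Lemma \ref{tails}. The first term penalizes sequences which come near the branch point of the nonlinearity. The second penalizes sequences which spread over many sites.

\begin{lemma}\label{proper}
$J$ is bounded above on $\cG$. For each real $J_0$ there is $K>1$ such that $J(u)\geq J_0$ implies
\begin{equation}\label{two}
K^{-1}\lambda^{-|n|}\leq|u_n|\leq K\lambda^{-|n|}\qquad(n\in I).
\end{equation}
\end{lemma}
{\bf Proof:} The two upper bounds for $|u_n|$ give $J\leq C-\log|z'|$ and $J\leq C-\log|z|$. By (\ref{zz}), $J$ is bounded above, and on $\{J\geq J_0\}$ both $|z|$ and $|z'|$ are bounded and bounded away from zero. This gives the upper bound in (\ref{two}), and the lower bound outside a fixed finite set of sites. For the remaining sites put $M=(m+4)^{1/(p-1)}$. By (\ref{sup}),
$$w_n\log\frac{|u_n|}M\geq\sum_{k\in I}w_k\log\frac{|u_k|}M\geq J_0+\log|zz'|-\log M,$$
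and the right side is bounded below.\ \ $\diamond$

\medskip
Call a complex sequence $y=(y_n)_{n\in I}$ a {\em multiplier} for $u\in\cG$ if
\begin{equation}\label{mult}
\|y-1\|_\infty\leq\tfrac12\qquad\mbox{and}\qquad L(uy)=y^pLu\ \mbox{ on }I .
\end{equation}
Here $y^p$ is the principal power, and $uy=0$ outside $I$. In that case $uy\in\cG$. Call $u$ {\em flexible} if it has multipliers $y\neq1$ with $\|y-1\|_\infty$ arbitrarily small.

\begin{lemma}\label{disc}
For each $K$ there is $r\in(0,1)$ with the following property. If $u\in\cG$ is flexible and satisfies (\ref{two}), there is a holomorphic family $y(\zeta)\in\ell^\infty(I)$, $|\zeta-1|<r$, of multipliers for $u$, such that $y(1)=1$ and $\lim_{n\to-\infty}y_n(\zeta)=\zeta$. Each $uy(\zeta)$ is flexible.
\end{lemma}
{\bf Proof:} Put $c_n=u_nu_{n+1}$, $q_n=u_n(Lu)_n$ and $g(s)=s-s^p$. Then $g(1)=0$, and $g$ has a Lipschitz constant $\Lambda$ on $|s-1|\leq\frac12$. By (\ref{two}),
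\begin{equation}\label{cq}
|q_n|\leq K^{p+1}\lambda^{-(p+1)|n|}\ \ (n\in I),\qquad|c_n|^{-1}\leq K^2\lambda^{2|n|+1}\ \ (n+1\in I).
\end{equation}
Let $W_n=c_n(y_{n+1}-y_n)$, with $W_0=0$ on the half-line. We have the identity $u_n(L(uy))_n-q_ny_n=W_{n-1}-W_n$. So the equation in (\ref{mult}) is equivalent to
$$W_n-W_{n-1}=q_ng(y_n)\qquad(n\in I).$$

Fix an integer $n_0\geq0$, equal to $0$ on the half-line. Since $W_n$ vanishes at infinity, we may sum these equations from $-\infty$ for $n<n_0$, and from $+\infty$ for $n>n_0$. We then divide by $c_n$ and sum again. All series converge absolutely by (\ref{cq}). We find that a sequence with $\|y-1\|_\infty\leq\frac12$ is a multiplier if and only if, for some $\zeta$,
\begin{eqnarray}
\label{left}
y_n&=&\zeta+\sum_{k<n}\Big(q_k\sum_{j=k}^{n-1}c_j^{-1}\Big)g(y_k)\qquad(n\leq n_0),\\
\label{right}
y_n&=&y_{n_0}-\sum_{k>n_0}\Big(q_k\sum_{j=n_0}^{\min(n,k)-1}c_j^{-1}\Big)g(y_k)\qquad(n>n_0),\\
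\label{match}
0&=&\sum_{k\in I}q_kg(y_k).
\end{eqnarray}
Here (\ref{match}) is the equation at the site $n_0$, and (\ref{right}) is absent on the half-line. Necessarily $\zeta=\lim_{n\to-\infty}y_n$.

By (\ref{cq}), the coefficient of $g(y_k)$ in (\ref{right}) has modulus at most $C_K\lambda^{-(p-1)k}$, with $C_K$ independent of $n$ and $n_0$. For $I=\Z$ we choose $n_0=n_0(K)$ so that $\Lambda C_K\sum_{k>n_0}\lambda^{-(p-1)k}\leq\frac12$. The coefficient in (\ref{left}) then has modulus at most $\beta_k=C_K'\lambda^{-(p-1)|k|}$. Put
$$\omega_n=\prod_{k<n}(1+2\Lambda\beta_k),\qquad r=\frac1{8\omega_{n_0}},\qquad\mbox{so that}\quad\Lambda\sum_{k<n}\beta_k\omega_k=\frac{\omega_n-1}2 .$$

The right side of (\ref{left}) is $\frac12$-Lipschitz for the norm $\sup_{n\leq n_0}|y_n|/\omega_n$. If $|\zeta-1|<r$, it preserves the set $\{|y_n-1|\leq r\omega_n\}$. So (\ref{left}) has a solution with $|y_n-1|\leq\frac18$. Given $y_{n_0}$, the right side of (\ref{right}) is $\frac12$-Lipschitz for the supremum norm, and it preserves $\{|y_n-1|\leq\frac14\}$. We obtain a solution $y(\zeta)$ of (\ref{left})-(\ref{right}). It is holomorphic in $\zeta$, as a uniform limit of holomorphic iterates. The Lipschitz bounds hold on the whole ball $\|y-1\|_\infty\leq\frac12$, so the solution is unique there. In particular $y(1)=1$.

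Let $F(\zeta)$ be the right side of (\ref{match}) for $y=y(\zeta)$. By uniqueness, a multiplier $y\neq1$ with $\|y-1\|_\infty<r$ equals $y(\zeta)$ for a zero $\zeta$ of $F$ with $0<|\zeta-1|\leq\|y-1\|_\infty$. Since $u$ is flexible, the zeros of the holomorphic function $F$ accumulate at $1$. So $F\equiv0$, and every $y(\zeta)$ is a multiplier. Finally, for $\zeta'\neq\zeta$ close to $\zeta$, the quotient $y(\zeta')/y(\zeta)\neq1$ is a multiplier for $uy(\zeta)$, and it tends to $1$ as $\zeta'\to\zeta$.\ \ $\diamond$

\begin{proposition}\label{rigid}
No element of $\cG$ is flexible.
\end{proposition}
{\bf Proof:} Otherwise, let $J^*<\infty$ be the supremum of $J$ over the flexible elements. Take $K$ from Lemma \ref{proper} with $J_0=J^*-1$, and $r$ from Lemma \ref{disc}. Let $u$ be flexible, with $J(u)\geq J^*-1$. Then
$$J(uy(\zeta))=J(u)+\sum_{n\in I}w_n\log|y_n(\zeta)|-\log|\zeta|-\log|y_+(\zeta)| ,$$
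where $y_+=1$ on the half-line and $y_+=\lim_{n\to+\infty}y_n$ on $\Z$. This limit exists by Lemma \ref{tails}. It is holomorphic by Vitali's theorem, and $|y_+-1|\leq\frac12$. Hence $J^*-J(uy(\zeta))$ is harmonic in $|\zeta-1|<r$. It is nonnegative, because $uy(\zeta)$ is flexible. By Harnack's inequality, the flexible element $\tilde u=uy(1+r/2)$ satisfies
$$J^*-J(\tilde u)\leq3\,(J^*-J(u)),\qquad z(\tilde u)=(1+r/2)\,z(u).$$

Choose $k$ with $(1+r/2)^k>K^2$, and then a flexible $u$ with $J^*-J(u)\leq3^{-k}$. We can repeat the step $k$ times without leaving $\{J\geq J^*-1\}$. This multiplies $|z|$ by more than $K^2$. But (\ref{two}) gives $K^{-1}\leq|z|\leq K$ on that set, a contradiction.\ \ $\diamond$

\medskip\noindent
{\bf Proof of Theorem \ref{count} under (C1):} Let $\Phi\in\cE\setminus\{0\}$. If $\Phi$ has no zero, it belongs to $\cG$ for $I=\Z$. Otherwise it has a leftmost zero, by Lemma \ref{tails}, and a translation puts this zero at $n=1$. The restriction of $\Phi$ to $\{n\leq0\}$ then belongs to $\cG$ for the half-line, and it determines $\Phi$ through the stationary equation.

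Suppose that $\cE$ is uncountable. Then, for one of the two choices of $I$, uncountably many real $u\in\cG$ satisfy $Lu=f(u)$ on $I$. The sequences $(\lambda^{|n|}u_n)_{n\in I}$ have finite limits at the infinite ends of $I$, so they lie in a separable subspace of $\ell^\infty(I)$. Hence there are such solutions $u$ and $u^j\neq u$ with $\sup_n\lambda^{|n|}|u^j_n-u_n|\to0$. Since $\inf_{n\in I}\lambda^{|n|}|u_n|>0$, the real sequences $y^j=u^j/u$ tend to $1$ uniformly. For large $j$ they are positive, so $L(uy^j)=f(uy^j)=(y^j)^pLu$ on $I$. Thus $u$ is flexible, contrary to Proposition \ref{rigid}.\ \ $\diamond$

\subsection{Integer exponents in any dimension}
Assume (C2). Then $f(s)=s^p$ with $p\geq3$, and each equilibrium $\Phi=L^{-1}(\Phi^p)$ lies in $\ell^1$. So $\cE$ is contained in
$$\cZ=\{u\in\ell^1(\Z^N;\mathbb{C}):\ Lu=u^p\}.$$
Let $\cZ'$ be the closed set of non-isolated points of $\cZ$. Since $\ell^1$ is separable, it suffices to show that $\cZ'$ is empty. We use the subharmonic Lipschitz function
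$$\chi(v)=\max\{\log|1-v|,\,-2\},\qquad v\in\mathbb{C}.$$

\begin{lemma}\label{point}
Let $\alpha=1/(2\sigma)$. There are $\delta\in(0,m/a)$ and $\kappa>0$ such that
\begin{equation}\label{pw}
\kappa\,\chi(v)\leq|v|^\alpha\big(|1-v|-1+\delta\big)\qquad\mbox{for all }v\in\mathbb{C}.
\end{equation}
\end{lemma}
{\bf Proof:} We first check that $\delta=1/(6\sigma+1)$ satisfies
\begin{equation}\label{del}
(2-\delta)\big(1-\sqrt{\delta/2}\,\big)^{4\sigma}<4\sigma\delta .
\end{equation}
The right side is at least $4/7$. For $\sigma=1$, the left side is less than $\frac{13}7(0.74)^4<\frac47$. For $\sigma\geq2$, it is less than $2\exp(-4\sigma/\sqrt{12\sigma+2})<2e^{-3/2}<\frac47$. By (C2), $m/a\geq1/(6\sigma+1)$. So we can fix $\delta\in(0,m/a)$ satisfying (\ref{del}). Put $\kappa=(4\sigma\delta)^\alpha$.

Suppose that $|1-v|=1+t$ with $t\geq0$. Then $\chi(v)\leq t\leq|v|$. The weighted inequality of arithmetic and geometric means gives
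$$t+\delta\geq\Big(\frac t{1-\alpha}\Big)^{1-\alpha}\Big(\frac\delta\alpha\Big)^\alpha=t^{1-\alpha}\Big[2\sigma\delta\Big(1+\frac1{2\sigma-1}\Big)^{2\sigma-1}\Big]^\alpha\geq\kappa\,t^{1-\alpha},$$
and (\ref{pw}) follows. If $1-\delta\leq|1-v|\leq1$, the left side of (\ref{pw}) is nonpositive and the right side is nonnegative.

Finally, let $|1-v|=1-x$ with $\delta<x\leq1$. Then $|v|\leq2-\delta$ and $-\chi(v)\geq x/(1-x/2)$. Also $(1-\delta/x)(1-x/2)\leq(1-\sqrt{\delta/2})^2$. Using (\ref{del}), we get
$$|v|^\alpha(x-\delta)\leq(2-\delta)^\alpha\big(1-\sqrt{\delta/2}\,\big)^2\frac x{1-x/2}\leq-\kappa\,\chi(v).\ \ \diamond$$

\medskip
Put $\gamma=\frac12(m/a-\delta)>0$, and define
$$\cJ(u)=\sum_{n\in\Z^N}G(u_n),\qquad G(s)=\kappa a^\alpha\chi(s^{2\sigma}/a)+\gamma|s| .$$
The function $G$ is locally Lipschitz and $G(0)=0$. So $\cJ$ is continuous on complex $\ell^1$. For any $u\in\ell^1$, with $v=u^{2\sigma}/a$, we have $au(1-v)=Au+(Lu-u^p)$. Hence
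$$\sum_n|u_n|\,|1-v_n|\leq\Big(1-\frac ma\Big)\|u\|_1+\frac1a\|Lu-u^p\|_1 .$$
Since $a^\alpha|v_n|^\alpha=|u_n|$, Lemma \ref{point} gives
\begin{equation}\label{coer}
\cJ(u)\leq-\gamma\|u\|_1+a^{-1}\|Lu-u^p\|_1\qquad(u\in\ell^1).
\end{equation}

\begin{lemma}\label{nomax}
The restriction of $\cJ$ to $\cZ'$ has no local maximum.
\end{lemma}
{\bf Proof:} Let $u\in\cZ'$. The map $w\mapsto w-L^{-1}(w^p)$ is holomorphic on $\ell^1$, and its derivative at $u$ is a compact perturbation of the identity. By the Lyapunov-Schmidt reduction, a neighbourhood of $u$ in $\cZ$ is the image of a finite-dimensional complex analytic set under a holomorphic embedding. Through a non-isolated point of such a set there passes a nonconstant holomorphic disc contained in the set. (One takes an irreducible curve through the point and its Puiseux parametrization, see \cite{Ch}.) So there is a nonconstant holomorphic map $\zeta\mapsto u(\zeta)\in\cZ$ on the unit disc, with $u(0)=u$. Its values lie in $\cZ'$.

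The function $\cJ(u(\zeta))$ is the locally uniformly convergent sum of the subharmonic functions $\kappa a^\alpha\chi(u_n(\zeta)^{2\sigma}/a)$ and $\gamma|u_n(\zeta)|$. If it has a local maximum at $0$, it is constant near $0$. Each summand is then also superharmonic, so each $|u_n(\zeta)|$ is harmonic near $0$. Since $\Delta_\zeta|u_n|=|u_n'|^2/|u_n|$ where $u_n\neq0$, every $u_n(\zeta)$ is constant. This is a contradiction.\ \ $\diamond$

\medskip
It remains to show that $\cJ$ would attain its supremum on $\cZ'$. The difficulty is that a maximizing sequence may split into distant pieces. Fix $r_0>0$ with $p(2r_0)^{p-1}\leq m/2$. The {\em core} of $u\in\cZ$ is the set of sites where $|u_n|\geq r_0$. It has at most $\|u\|_1/r_0$ elements.

\begin{lemma}\label{core}
Let $u\in\cZ'$ have a core of $k$ sites. Then $k\geq1$. For each $r\in(0,r_0]$ there is $w\in\cZ$ such that $\|w-u\|_1\leq Ckr$, and $|w_n-u_n|=r$ at some site $n$ of the core. Here $C$ depends only on $m$ and $N$.
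\end{lemma}
{\bf Proof:} Let $w\in\cZ$ and $h=w-u$, with $\|h\|_\infty\leq r_0$. Outside the core, $|(Lh)_n|\leq\frac m2|h_n|$. At such sites
$$|h_n|\leq\theta\max_{|l-n|=1}|h_l|,\qquad\theta=\frac{2N}{2N+m/2}<1 .$$
If the core were empty, this would give $h=0$, and $u$ would be isolated. So $k\geq1$. Induction on the distance $d(n)$ from $n$ to the core gives
\begin{equation}\label{dec}
|h_n|\leq\theta^{d(n)}\|h\|_\infty .
\end{equation}
Hence $\|h\|_1\leq Ck\|h\|_\infty$, and the maximum of $|h_n|$ is attained in the core.

By (\ref{dec}), the set $\{w\in\cZ':\|w-u\|_\infty\leq r\}$ is compact in $\ell^1$. Let $w$ maximize $\cJ$ on it. Lemma \ref{nomax} forces $\|w-u\|_\infty=r$.\ \ $\diamond$

\medskip\noindent
{\bf Proof of Theorem \ref{count} under (C2):} Suppose that $\cZ'\neq\emptyset$. By (\ref{coer}), $\cJ^*=\sup_{\cZ'}\cJ$ is finite, and a maximizing sequence $u^j\in\cZ'$ is bounded in $\ell^1$. Passing to a subsequence, we may assume that the cores are $\{n^j_1,\dots,n^j_k\}$ with a fixed $k$. We may also assume that, for each $i$, the translates $u^j_{\cdot+n^j_i}$ converge at every site to some $U^i$. By Fatou's lemma, $U^i\in\cZ$.

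We claim that some $U^i$ lies in $\cZ'$. Fix $l\in\mathbb{N}$, and apply Lemma \ref{core} to each $u^j$ with $r=r_0/l$. This gives $w^j\in\cZ$ and a site $n^j_i$. One index $i=i(l)$ occurs for infinitely many $j$. Along a subsequence of these, $w^j_{\cdot+n^j_i}$ converges at every site to some $W\in\cZ$, with
$$|W_0-U^i_0|=r_0/l,\qquad\|W-U^i\|_1\leq Ckr_0/l .$$
One index $i$ occurs for infinitely many $l$, and for this index $U:=U^i\in\cZ'$.

Translate the $u^j$ so that $h^j=u^j-U$ tends to zero at every site. Consider the sequences
$$Lh^j-(h^j)^p=(U+h^j)^p-(h^j)^p-U^p\qquad\mbox{and}\qquad G(U+h^j)-G(h^j)-G(U).$$
Both tend to zero at every site, and both are bounded by a fixed multiple of $|U|\in\ell^1$. So both tend to zero in $\ell^1$. The first fact and (\ref{coer}) give $\limsup\cJ(h^j)\leq0$. The second then gives
$$\cJ^*=\lim_{j\to\infty}\big(\cJ(U)+\cJ(h^j)\big)\leq\cJ(U).$$
Thus $U$ maximizes $\cJ$ on $\cZ'$, contrary to Lemma \ref{nomax}.\ \ $\diamond$

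\subsection{Large mass or large exponent}
{\bf Proof of Theorem \ref{count} under (C3):} Let $\Phi\in\cE$. As in (\ref{sup}), $\|\Phi\|_\infty^{2\sigma}\leq m+4N$. Put $d_n=a-p|\Phi_n|^{2\sigma}$. If $|d_n|\leq2N$ at some site, then $m\leq p|\Phi_n|^{2\sigma}\leq m+4N$ there. By (C3),
$$|(A\Phi)_n|=|\Phi_n|\,\big|a-|\Phi_n|^{2\sigma}\big|\geq\Big(\frac mp\Big)^{1/(2\sigma)}\Big(a-\frac{m+4N}p\Big)>2N\|\Phi\|_\infty,$$
which is impossible. Since $d_n\to a$ at infinity, we conclude that $\inf_n|d_n|>2N$. So $L_\Phi=\mathrm{diag}(d_n)-A$ is invertible on $\ell^2$. By the inverse function theorem, every equilibrium is isolated in the separable space $\ell^2$.\ \ $\diamond$

\begin{remark}\label{last}
{\em (Comparison with the continuum). Discretize $\phi_{tt}+\nu\phi_t-\phi_{xx}+\phi=f(\phi)$ with mesh size $h$. After rescaling one obtains (\ref{lat1}) with $N=1$, mass $h^2$ and damping $h\nu$. By Theorem \ref{main}, the unbounded separation of solitons found in \cite{CMY} is absent for every $h>0$, however small.

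(Cases not covered). For $N\geq2$ and parameters outside (C2) and (C3), we do not know whether $\cE$ is countable. Theorem \ref{blow} still applies, and the conclusions of Theorem \ref{main} hold whenever $\cE$ is countable. For $\nu=0$ we obtain boundedness of global solutions, but not their asymptotics. Our classification also needs $m>0$.

(The massless lattice). For $m=0$ and $\nu>0$, the computations of Section 3 give two elementary complements to \cite[Theorem 4.2]{K}. First, its condition $\sigma\geq2/N$ is necessary. Indeed, $\cH(0)<0$ implies (\ref{conc}), and hence blow-up. Take $\phi^1=0$ and $\phi^0_n=\varepsilon\rho^{-N/2}\psi(n/\rho)$, with $0\neq\psi\in C_c^\infty(\mathbb{R}^N)$. These data have norm $O(\varepsilon)$. The quadratic part of their energy is $O(\rho^{-2})$, and the nonlinear part is of order $\rho^{-N\sigma}$. So $\cH(0)<0$ for large $\rho$ if $\sigma<2/N$.

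Second, the energy decay $O(t^{-1/2})$ obtained there improves to $o(t^{-1})$ for small data. For $\sigma\geq2/N$, Weinstein's inequality \cite{We} states that $\|u\|_{p+1}^{p+1}\leq C_*\|u\|_2^{2\sigma}(-\Delta_du,u)$. As long as $C_*\mu^\sigma\leq\frac12$, it gives $\cH\geq\frac12\|\dot\phi\|_2^2$ and $\mu''+\nu\mu'\leq2\|\dot\phi\|_2^2-(-\Delta_d\phi,\phi)$. Integrating,
$$\mu'+\nu\mu+\int_0^t(-\Delta_d\phi,\phi)\,ds\leq\mu'(0)+\nu\mu(0)+\frac2\nu\cH(0).$$
For small data this keeps $\mu$ small for all time. It also shows, with (\ref{diss}), that $\int_0^\infty\cH\,dt<\infty$. Since $\cH$ is nonnegative and nonincreasing, $t\cH(t)\to0$.}
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ach} V. Achilleos, A. \'Alvarez, J. Cuevas, D. J. Frantzeskakis, N. I. Karachalios, P. G. Kevrekidis and B. S\'anchez-Rey, {\em Escape dynamics in the discrete repulsive $\phi^4$ model}, Physica D 244 (2013).
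\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, {\em Polynomial diffeomorphisms of $\mathbb{C}^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math. 112 (1993).
\bibitem{BRS} N. Burq, G. Raugel and W. Schlag, {\em Long time dynamics for damped Klein-Gordon equations}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017); arXiv:1505.05981.
\bibitem{Ca} T. Cazenave, {\em Uniform estimates for solutions of nonlinear Klein-Gordon equations}, J. Funct. Anal. 60 (1985).
\bibitem{Ch} E. M. Chirka, {\em Complex Analytic Sets}, Kluwer, 1989.
\bibitem{CMY} R. C\^ote, Y. Martel and X. Yuan, {\em Long-time asymptotics of the one-dimensional damped nonlinear Klein-Gordon equation}, Arch. Ration. Mech. Anal. 239 (2021).
\bibitem{Dm} S. V. Dmitriev et al., {\em Discrete nonlinear Schr\"odinger equations free of the Peierls-Nabarro potential}, arXiv:nlin/0603047.
\bibitem{Fe} E. Feireisl, {\em Finite energy travelling waves for nonlinear damped wave equations}, Quart. Appl. Math. 56 (1998).
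\bibitem{FKKKV} D. J. Frantzeskakis, N. I. Karachalios, P. G. Kevrekidis, V. Koukouloyannis and K. Vetas, {\em Dynamical transitions between equilibria in a dissipative Klein-Gordon lattice}, arXiv:1809.07995.
\bibitem{JW} M. Jenkinson and M. I. Weinstein, {\em On-site and off-site bound states of the discrete nonlinear Schr\"odinger equation and the Peierls-Nabarro barrier}, arXiv:1405.3892.
\bibitem{K} N. I. Karachalios, {\em Global existence in infinite lattices of nonlinear oscillators: The Discrete Klein-Gordon equation}, arXiv:nlin/0507044.
\bibitem{Le} H. A. Levine, {\em Some additional remarks on the nonexistence of global solutions to nonlinear wave equations}, SIAM J. Math. Anal. 5 (1974).
\bibitem{MA} R. S. MacKay and S. Aubry, {\em Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators}, Nonlinearity 7 (1994).
\bibitem{Pe} T. Perrin, {\em The damped focusing cubic wave equation on a bounded domain}, arXiv:2310.12644.
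\bibitem{Sl} S. Slijep\v{c}evi\'c, {\em The energy flow of dissipative systems on infinite lattices}, arXiv:1301.3304.
\bibitem{SK} A. Stefanov and P. G. Kevrekidis, {\em Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein-Gordon equations}, Nonlinearity 18 (2005).
\bibitem{TZ} G. Teschl and A. Zand, {\em Global existence versus blow-up for Fermi-Pasta-Ulam-Tsingou lattices}, arXiv:2611.26465.
\bibitem{Us} S. Ushiki, {\em Sur les liaisons-cols des syst\`emes dynamiques analytiques}, C. R. Acad. Sci. Paris 291 (1980).
\bibitem{We} M. I. Weinstein, {\em Excitation thresholds for nonlinear localized modes on lattices}, Nonlinearity 12 (1999).
\end{thebibliography}
\end{document}
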